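\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Beta}{Beta}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Reversibility of $\Xi$-Fleming--Viot processes with two types:\\
rigidity and a reversible model with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Liu, Xiong and Zhou proved that a $\Xi$-Fleming--Viot process with irreducible mutation
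can be reversible only if its genealogy is Kingman's coalescent, except possibly when there
are two types with equal mutation rates. We settle this remaining case by showing that it is
a true exception. Reversibility determines, in closed form, the rates of all mergers that
leave $n-2$ out of $n$ lineages from the rates of binary mergers. For $\Lambda$-coalescents
the formula leads to a contradiction unless $\Lambda$ is concentrated at $0$, which completes
the classification of reversible $\Lambda$-Fleming--Viot processes. When simultaneous mergers
are allowed we construct, for every mutation rate, a one-parameter family of measures $\Xi$
other than Kingman's for which the process is reversible. These processes have jumps, and
their eigenfunctions satisfy the recurrence of the associated Legendre polynomials.
\end{abstract}

\noindent\emph{MSC2020:} Primary 60J90, 60J76; secondary 92D15, 42C05.\\
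\emph{Keywords:} $\Xi$-coalescent, $\Lambda$-coalescent, Fleming--Viot process,
reversibility, orthogonal polynomials.

\section{Introduction}\label{sec:intro}

Consider an infinite neutral population whose ancestry is a $\Xi$-coalescent
\citep{Schweinsberg00,MS01} and whose types change along lineages according to a Markov
mutation process. The distribution of types evolves as a $\Xi$-Fleming--Viot process
\citep{BBMST09,LLXZ13}. Kingman's coalescent, $\Xi=\sigma\delta_0$, gives the classical
Fleming--Viot diffusion. That diffusion is reversible when mutation is parent independent,
that is, when each lineage mutates at a constant rate $\theta/2$ to a type drawn from a fixed
law. \citet{LSY99} proved the converse for irreducible mutation; see also \citet{Handa02} and
\citet{SS02}. The question studied here is whether any other genealogy is compatible with
reversibility.

This question was taken up by \citet{LLXZ13}. Let the type space be Polish with at least two
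points, and let the mutation semigroup be Feller, irreducible, and weakly convergent to a
unique invariant law. By their Lemma~4.2, reversibility forces parent-independent mutation.
By their Theorem~4.4 it also forces $\Xi=\sigma\delta_0$, provided that there are at least
three types, or two types with different mutation probabilities. The proof uses an identity
between third moments, and this identity becomes empty for two types with equal mutation
probabilities. In that case they proved irreversibility for several examples, among them
the $\Beta(2-\alpha,\alpha)$-coalescents, the measures $x^{-\gamma}dx$ and the star-shaped
coalescent, and left the general statement undecided. The same symmetric case is absent from
the irreversibility theorem of \citet{Handa14} for a related class of processes. We show that
the statement is true for every $\Lambda$-coalescent and false for $\Xi$-coalescents in
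general.

Our starting point is an idea of \citet{AMO26}. They restrict the recursion for the allelic
partition of a $\Lambda$-coalescent to the \emph{edge configurations}, those with at least
$n-2$ blocks. There it becomes a first-order recursion in $n$, solvable in terms of the
binary merger rates $h_j$, and a comparison of $(3,1^{n-3})$ with $(2,2,1^{n-4})$ singles out
Kingman's coalescent. We make the same restriction in the equations of detailed balance. If
the process is reversible, the rates $\lambda_{n;3}$ and $\lambda_{n;2,2}$ of the mergers with
these two configurations are explicit functions of $\theta$ and $h_0,\dots,h_{n-2}$
(Theorem~\ref{thm:edge}). The formula is used in two directions.

\emph{Rigidity} (Theorem~\ref{thm:rigidity}). A $\Lambda$-coalescent has
$\lambda_{n;2,2}=0$. Together with the symmetry of the jumps, this forces
$\Lambda=\sigma\delta_0$. Hence the classical diffusions with parent-independent mutation
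are the only reversible $\Lambda$-Fleming--Viot processes, whatever the number of types
(Corollary~\ref{cor:rigidity}).

\emph{Reversible processes with jumps} (Theorem~\ref{thm:main}). For $\theta=2$ and
\[
h_j=1+\frac{\nu}{j+\nu+2},\qquad\nu>0,
\]
the formula returns positive values for both $\lambda_{n;3}$ and $\lambda_{n;2,2}$, so the
edge presents no obstruction. We prove that for all sufficiently small $\nu$ there is indeed
a measure $\Xi$ with these binary rates whose symmetric two-type process is reversible. A
change of time scale gives examples for every $\theta>0$. The hypothesis on the type space in
Theorem~4.4 of \citet{LLXZ13} therefore cannot be removed.

It is easy to write down a symmetric operator with the required eigenvalues. The work lies in
showing that it comes from a \emph{positive} measure $\Xi$. We represent its jump part by a
function on a triangle, extending a representation given by \citet{Griffiths14} for
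$\Lambda$-coalescents, and split that function in two. One part is produced by reproduction
events with one or two families, and the other by events with a random finite number of
families.

Section~\ref{sec:model} introduces the process, Section~\ref{sec:edge} computes the edge
rates and Section~\ref{sec:rigidity} proves rigidity. Section~\ref{sec:triangle} gives two
criteria for an operator to come from a measure $\Xi$, and Section~\ref{sec:example} applies
them. Some questions are collected in Section~\ref{sec:open}, and
Appendix~\ref{app:kernel} contains the proof of Lemma~\ref{lem:kernel}.

\section{The symmetric two-type process}\label{sec:model}

Let $\nabla$ be the set of sequences $z_1\ge z_2\ge\dots\ge0$ with $|z|=\sum_iz_i\le1$, and
put $(z,z)=\sum_iz_i^2$. We fix a finite nonzero measure $\Xi=\sigma\delta_0+\Xi_0$ on
$\nabla$, where $\Xi_0(\{0\})=0$, and a number $\theta>0$. We put $r=\theta/2$. The
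$\Lambda$-coalescents are those for which $\Xi=\Lambda$ is carried by $\{z_2=0\}$, a set that
we identify with $[0,1]$.

\paragraph{The model}
Let $x\in[0,1]$ be the frequency of the first type. A reproduction event with family sizes
$z$ replaces $x$ by
\[
Y_z=(1-|z|)x+\sum_iz_i\xi_i,
\]
where the $\xi_i$ are independent Bernoulli variables of mean $x$. Thus $Y_z$ has mean $x$
and variance $(z,z)x(1-x)$. With $K_zf(x)=\E f(Y_z)$, the generator acts on polynomials by
\begin{equation}\label{eq:generator}
\cL f=r\bigl(\tfrac12-x\bigr)f'+\frac\sigma2x(1-x)f''+Jf,\qquad
Jf=\int_\nabla(K_zf-f)\,\frac{\Xi_0(dz)}{(z,z)}.
\end{equation}
We call the corresponding Markov process the \emph{$(\Xi,\theta)$-process}. It exists and has
a unique invariant law $\Pi$ \citep[Section~3 and Lemma~4.1]{LLXZ13}. The operator $\cL$ does
not raise degrees, and on polynomials the semigroup is $e^{t\cL}$. Hence the process is
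reversible if and only if $\cL$ is symmetric on polynomials with respect to some probability
measure on $[0,1]$, which is then $\Pi$.

\paragraph{Merger rates}
For a partition $\pi$ of $[n]=\{1,\dots,n\}$ that is not the partition into singletons, let
$\lambda(\pi)$ be the rate at which $n$ lineages merge according to $\pi$. We write
$\lambda_{n;2}$, $\lambda_{n;3}$ and $\lambda_{n;2,2}$ for this rate when the block sizes are
$(2,1^{n-2})$, $(3,1^{n-3})$ and $(2,2,1^{n-4})$. Put
\[
h_j=\lambda_{j+2;2},\qquad\eta_n=h_{n-3}-h_{n-2},\qquad
\rho_n=nr+\sum_\pi\lambda(\pi),\qquad S_n=\rho_{n+1}-\rho_{n-1}.
\]
Then $h_0=\Xi(\nabla)$, $\rho_0=0$ and $\rho_1=r$. For a $\Lambda$-coalescent,
$h_j=\int(1-z)^j\Lambda(dz)$. Consistency of the rates under removal of one lineage gives
\begin{equation}\label{eq:consistency}
\rho_{n+1}-\rho_n=r+nh_{n-1}\quad(n\ge1),\qquad
\eta_n=\lambda_{n;3}+(n-3)\lambda_{n;2,2}\quad(n\ge3),
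\end{equation}
where the last term is absent for $n=3$.

Let $y=2x-1$. Then $y^n$ is the mean of the product of $n$ sampled types, coded as $\pm1$.
Lineages that merge carry equal signs, so
\begin{equation}\label{eq:dual}
\cL y^n=-\rho_ny^n+\sum_\pi\lambda(\pi)\,y^{o(\pi)},
\end{equation}
where $o(\pi)$ is the number of blocks of $\pi$ of odd size.

\paragraph{The double commutator}
For a linear operator $L$ on polynomials let
\begin{equation}\label{eq:Gamma}
\Gamma_Lf(x)=L\bigl((\cdot-x)^2f\bigr)(x)=L(x^2f)-2xL(xf)+x^2Lf.
\end{equation}
If $L$ is symmetric with respect to a measure, so is $\Gamma_L$. By induction on the degree,
$L$ is determined by $L1$, $Lx$ and $\Gamma_L$.

\section{Mergers that leave at least $n-2$ lineages}\label{sec:edge}

\begin{lem}\label{lem:recurrence}
If the $(\Xi,\theta)$-process is reversible, then $\Pi$ has infinite support. Its orthogonal
polynomials $R_n$, regarded as polynomials in $y$ and normalised by $R_n(1)=1$, satisfy
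$\cL R_n=-\rho_nR_n$ and
\begin{equation}\label{eq:recurrence}
yR_n=(1-b_n)R_{n+1}+b_nR_{n-1},\qquad b_0=0,\quad b_n=\frac{nh_{n-1}}{S_n}\quad(n\ge1).
\end{equation}
\end{lem}

\begin{proof}
Suppose that the support is finite, and let $P$ be a polynomial whose zeros are simple and
are exactly the points of the support. By symmetry, $\cL f$ vanishes on the support whenever
$f$ does. The largest point $x_*$ of the support is at least the mean $1/2$ of $\Pi$. If
$x_*=1$, then $\cL P(1)=-rP'(1)/2\ne0$. If $x_*<1$, then $\cL(P^2)(x_*)>0$, because
$(P^2)''(x_*)>0$ and $Y_z$ exceeds its mean $x_*$ with positive probability for every
$z\ne0$. Both cases are contradictory.

By \eqref{eq:dual}, and since the $\rho_n$ are distinct, $\cL$ has an eigenpolynomial of each
degree $n$, with eigenvalue $-\rho_n$ and with the parity of $n$ in $y$. By symmetry these are
the orthogonal polynomials of $\Pi$. They do not vanish at $y=1$, and they satisfy a
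recurrence of the form \eqref{eq:recurrence} for some numbers $b_n$. At $y=1$ only the
mutation term of \eqref{eq:generator} survives, so $\partial_yR_n(1)=\rho_n/r$.
Differentiating the recurrence at $y=1$ gives
\begin{equation}\label{eq:slope}
r+\rho_n=(1-b_n)\rho_{n+1}+b_n\rho_{n-1},
\end{equation}
and \eqref{eq:consistency} gives the value of $b_n$.
\end{proof}

\begin{thm}\label{thm:edge}
For $m\ge3$ let
\[
\Delta_m=\eta_{m+1}\bigl[r+mh_{m-2}+(m-1)\eta_m\bigr]-\eta_m\bigl[r+(m-2)h_{m-2}\bigr].
\]
If the $(\Xi,\theta)$-process is reversible, then for every $n\ge4$
\begin{equation}\label{eq:edge}
\lambda_{n;2,2}=\frac{2S_{n-1}}{n(n-1)(n-2)(n-3)}
\sum_{m=3}^{n-1}\frac{m(m-1)(m-2)}{S_{m-1}S_m}\,\Delta_m,
\end{equation}
and $\lambda_{n;3}=\eta_n-(n-3)\lambda_{n;2,2}$.
\end{thm}

\begin{proof}
Let $n\ge3$. In \eqref{eq:dual}, $o(\pi)=n-2$ only for the configurations $(2,1^{n-2})$ and
$(3,1^{n-3})$. By \eqref{eq:recurrence}, $R_n$ is a multiple of $y^n-s_ny^{n-2}+\cdots$ with
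$s_n=\sum_{j=1}^{n-1}(1-b_{j-1})b_j$. The coefficient of $y^{n-2}$ in
$\cL R_n=-\rho_nR_n$ therefore gives
$\binom n2h_{n-2}+\binom n3\lambda_{n;3}=S_{n-1}s_n$, that is,
\begin{equation}\label{eq:D}
D_n:=\binom n3\frac{\lambda_{n;3}}{S_{n-1}}=\sum_{j=1}^{n-1}(1-b_{j-1})b_j-\frac n2\,b_{n-1}.
\end{equation}
Write $h=h_{n-2}$, so that $S_{n-1}=2r+(2n-3)h+(n-2)\eta_n$ and
$S_n=2r+(2n-1)h-n\eta_{n+1}$. Then
\begin{align*}
2(D_{n+1}-D_n)&=nb_{n-1}-(n-1)b_n-2b_{n-1}b_n\\
&=\frac{n(n-1)}{S_{n-1}S_n}
\Bigl(\eta_{n+1}\bigl[2r+(n-1)h+(n-2)\eta_n\bigr]-(n-2)h\eta_n\Bigr).
\end{align*}
Put $w_n=n(n-1)(n-2)\eta_n/S_{n-1}-6D_n$. By \eqref{eq:consistency}, $w_3=0$ and
$w_n=n(n-1)(n-2)(n-3)\lambda_{n;2,2}/S_{n-1}$ for $n\ge4$. The last display gives
\[
w_{n+1}-w_n=\frac{2n(n-1)(n-2)}{S_{n-1}S_n}\,\Delta_n,
\]
and \eqref{eq:edge} follows by summation.
\end{proof}

\paragraph{A sequence with positive edge rates}
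Let $r=1$, $\nu>0$, $c=\nu(\nu+1)$ and $h_j=1+\nu/(j+\nu+2)$. Then \eqref{eq:consistency} and
\eqref{eq:recurrence} give
\begin{equation}\label{eq:candidate}
\rho_{n+1}-\rho_n=n+\nu+1-\frac{c}{n+\nu+1}\quad(n\ge0),\qquad
b_n=\frac{n+\nu}{2n+2\nu+1}\quad(n\ge1).
\end{equation}
For $n\ge1$ this is the recurrence of the associated Legendre polynomials \citep{BD68}; the
initial condition $R_1=y$ differs from the usual one. Here
$4(1-b_{j-1})b_j=1+b_j-b_{j-1}$ for $j\ge2$, so the sum in \eqref{eq:D} telescopes. A
reversible process with these binary rates must have
\begin{equation}\label{eq:positive-edge}
\lambda_{n;3}=\frac{3\nu(n+2\nu)}{(2\nu+3)\,n(n+\nu)(n+\nu-1)},\qquad
\lambda_{n;2,2}=\frac{2\nu^2}{(2\nu+3)\,n(n+\nu)(n+\nu-1)}.
\end{equation}
Both are positive. This is the sequence that we realise in Section~\ref{sec:example}.

\section{Rigidity for $\Lambda$-coalescents}\label{sec:rigidity}

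\begin{thm}\label{thm:rigidity}
Let $\theta>0$, and assume one of the following.
\begin{itemize}
\item[(a)] $\Xi=\Lambda$ is carried by $\{z_2=0\}$.
\item[(b)] $\int(z,z)^{-1/2}\,\Xi_0(dz)<\infty$.
\end{itemize}
Then the $(\Xi,\theta)$-process is reversible if and only if $\Xi_0=0$.
\end{thm}

\begin{proof}
If $\Xi_0=0$, then $\cL$ is symmetric with respect to $\Beta(r/\sigma,r/\sigma)$. Suppose that
the process is reversible and $\Xi_0\ne0$. Define a finite measure on $[0,1]^2$ by
\[
M(dx,dx')=\Pi(dx)\,(x'-x)^2\int\PP(Y_z\in dx')\,\frac{\Xi_0(dz)}{(z,z)}.
\]
For polynomials $f,g$ we have
$\int g\,\Gamma_\cL f\,d\Pi=\sigma\int x(1-x)fg\,d\Pi+\int g(x)f(x')\,dM$. Hence $M$ is
invariant under the exchange of $x$ and $x'$. Its mass is $\Xi_0(\nabla)\int x(1-x)\,d\Pi$,
which is positive by Lemma~\ref{lem:recurrence}.

(a) Let $m(i,j)=\int x^{i+1}(1-x)^{j+1}\,d\Pi>0$ and
$\tilde h_j=h_j-\sigma=\int_{(0,1]}(1-z)^j\Lambda(dz)$. The integral of $x^i(1-x')^j$ over
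$\{x'>x\}$ with respect to $M$ equals that of $x'^{\,i}(1-x)^j$ over $\{x'<x\}$. On the first
set $1-x'=(1-z)(1-x)$, and on the second $x'=(1-z)x$. Therefore
\[
m(i,j+1)\,\tilde h_j=m(i+1,j)\,\tilde h_i\qquad(i,j\ge0).
\]
As $\tilde h_0>0$, all $\tilde h_j$ are positive. Put $u_j=1/\tilde h_j$. Since
$m(i,j)=m(i+1,j)+m(i,j+1)$,
\[
m(i+1,j)=\frac{u_i}{u_i+u_j}\,m(i,j),\qquad m(i,j+1)=\frac{u_j}{u_i+u_j}\,m(i,j).
\]
We now use the standard argument for exchangeable urns; compare \citet{HLS87}. Computing
$m(i+1,j+1)$ in both orders gives $u_{i+1}-u_i=u_{j+1}-u_j$. Since $\tilde h_j\to0$, it
follows that $\tilde h_j=k/(j+\beta)$ for some $k,\beta>0$. The moments $m(i,0)$ then show
that $x(1-x)\Pi(dx)$ is a multiple of $\Beta(\beta,\beta)$, and $\beta>1$ because $\Pi$ is
finite.

All rates $\lambda_{n;2,2}$ vanish, so $\Delta_n=0$ for every $n\ge3$ by
Theorem~\ref{thm:edge}. But for $h_j=\sigma+k/(j+\beta)$,
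\[
\frac{(n+\beta-3)(n+\beta-2)(n+\beta-1)}{k}\,\Delta_n
=2(\beta-1)\sigma-2r+k+\frac{k(\beta-1)}{n+\beta-2},
\]
which is strictly decreasing in $n$. This is a contradiction.

(b) Since $\E|Y_z-x|\le(z,z)^{1/2}$, the function $1/|x'-x|$ is $M$-integrable. The
antisymmetric function $(x'+x)/(x'-x)=1+2x/(x'-x)$ has integral $0$. So does $2x/(x'-x)$,
because $\E Y_z=x$. Hence $M=0$, again a contradiction.
\end{proof}

\begin{cor}\label{cor:rigidity}
Under the assumptions on the type space and the mutation semigroup stated in
Section~\ref{sec:intro}, a $\Lambda$-Fleming--Viot process is reversible if and only if
$\Lambda=\sigma\delta_0$ and mutation is parent independent.
\end{cor}

\begin{proof}
Lemma~4.2 and Theorem~4.4 of \citet{LLXZ13} leave only the $(\Lambda,\theta)$-process, which
is covered by Theorem~\ref{thm:rigidity}(a).
\end{proof}

\section{Jump operators given by functions on a triangle}\label{sec:triangle}

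From now on, for $t>0$ and $v\in(0,1)$, we use the abbreviations
\begin{equation}\label{eq:coordinates}
q=\frac1{1+t},\qquad a=1-q,\qquad p=v(1-v),\qquad\eps=\frac pq.
\end{equation}
With $w=av$, the point $(q,w)$ ranges over the triangle $\{q,w>0,\ q+w<1\}$, and
$dw\,dq=tq^3\,dv\,dt$. For a function $\kappa(t,v)$ that is integrable with respect to this
measure, and a polynomial $f$, put
\begin{equation}\label{eq:Jkappa}
J_\kappa f(x)=x(1-x)\int_0^\infty\!\!\int_0^1\kappa(t,v)\,f''(qx+av)\,tq^3\,dv\,dt.
\end{equation}

\begin{defn}
The function $\kappa$ is \emph{admissible} if $J_\kappa$ is the operator $J$ of
\eqref{eq:generator} for some finite measure $\Xi_0$ carried by the nonzero sequences with
finitely many nonzero terms.
\end{defn}

Taking $f=x^2$ shows that $\Xi_0(\nabla)=2\iint\kappa\,dw\,dq$. Sums of admissible functions
are admissible. For a bounded measurable function $\psi(t,v)$ we write
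\[
\cI\psi(t,v)=\int_t^\infty\psi(\tau,v)\,\frac{d\tau}{\tau^2}
=\frac1t\int_1^\infty\psi(st,v)\,\frac{ds}{s^2}.
\]
This function is $O(1/t)$, so it is integrable on the triangle.

\begin{lem}\label{lem:two}
Let $\psi(t,v)$ be measurable. Assume that each $\psi(t,\cdot)$ is continuous on $[0,1]$,
twice continuously differentiable and convex on $(0,1)$, and invariant under $v\mapsto1-v$.
If there are constants $C_1,C_2$ such that for all $t>0$
\[
\int_0^{1/2}\psi_{vv}(t,v)\,dv\le C_1,\qquad C_1q\le\psi(t,0)\le C_2q,
\]
then $\cI\psi$ is admissible.
\end{lem}

\begin{proof}
A symmetric convex function satisfies
\begin{equation}\label{eq:tent}
\psi(t,v)=\psi(t,0)-\int_0^{1/2}\min(v,1-v,v')\,\psi_{vv}(t,v')\,dv'.
\end{equation}
So $\psi$ is bounded. With $n(q)=\psi(t,0)/a^2$ and $m(q,v')=\cI\psi_{vv}(t,v')\ge0$,
\[
\cI\psi(t,v)=\int_0^qn(q')\,dq'-\int_0^{1/2}\min(v,1-v,v')\,m(q,v')\,dv'.
\]
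For events with one family and with two families,
\begin{align*}
(K_{(a)}f-f)(x)&=x(1-x)\int_q^1\!\int_0^{1-q'}f''(q'x+w)\,dw\,dq',\\
(K_{(a-av',av')}f-K_{(a)}f)(x)&=-x(1-x)\int_0^a\min(w,a-w,av')\,f''(qx+w)\,dw.
\end{align*}
The first identity follows by differentiating in $q$. In the second, both sides equal
$x(1-x)[f(qx+av')+f(qx+a-av')-f(qx)-f(qx+a)]$. Hence
\[
J_{\cI\psi}f=\int_0^1n(q)(K_{(a)}f-f)\,dq
+\int_0^1\!\int_0^{1/2}\frac{m(q,v')}{a}\,(K_{(a-av',av')}f-K_{(a)}f)\,dv'\,dq.
\]
In this expression the events $(a-av',av')$ have intensity $m/a\ge0$. The events $(a)$ have
intensity
\[
n(q)-\frac1a\int_0^{1/2}m(q,v')\,dv'\ge\frac{C_1q}{a^2}-\frac{C_1}{at}=0.
\]
The resulting measure $\Xi_0$ has mass at most $\int_0^1a^2n(q)\,dq<\infty$.
\end{proof}

Lemma~\ref{lem:two} requires a finite slope at $v=0$, whereas the function that we shall meet
has a singularity of the form $v\log v$. The next lemma supplies such singularities. Its proof
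uses the Cayley--Hurwitz identity: if $I$ is a finite set, $s_i>0$ and
$s_B=\sum_{i\in B}s_i$, then
\begin{equation}\label{eq:hurwitz}
\sum_{\pi}x^{|\pi|}\prod_{B\in\pi}s_B^{|B|-1}=x(x+s_I)^{|I|-1},
\end{equation}
where $\pi$ runs over the partitions of $I$. Random partitions with these weights are familiar
from the additive coalescent and from parking schemes \citep{Pitman99,BM06}.

\begin{lem}\label{lem:many}
For $b,\ell>0$ the function $\kappa=\exp(-bt-\ell t^2p)$ is admissible. So is every mixture of
these functions by a positive measure, provided that it is integrable on the triangle.
\end{lem}

\begin{proof}
Let $L$ be exponential with mean $\ell$, and put $\gamma=L/(L+b^2)$. Given $L$, let
$\PP(N=n)=(1-\gamma)\gamma^{n-1}$ for $n\ge1$, and let $s_1,\dots,s_N$ be independent
exponential variables of rate $b'=b/(1-\gamma)$, with sum $s$. For $u\in(0,1)$ let
$Z_u=\sum_{i\le N}s_i(\xi_i-u)$, with independent Bernoulli variables $\xi_i$ of mean $u$.

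For real $\omega$ put $\alpha=-i\omega(1-u)$ and $\beta=i\omega u$. Given $L$, one summand of
$Z_u$ has the characteristic function $1-\alpha\beta/((\alpha+b')(\beta+b'))$. Summing over
$N$ gives
\[
1-\E e^{i\omega Z_u}=\E\frac{\alpha\beta}{(\alpha+b)(\beta+b)+L}
=\alpha\beta\int_0^\infty\!\!\int_0^\infty
e^{-(\alpha+b)t_1-(\beta+b)t_2-\ell t_1t_2}\,dt_1\,dt_2.
\]
The second equality is immediate for positive $\alpha+b$ and $\beta+b$, after integrating in
$t_2$, and it extends analytically to positive real parts. Put $(t_1,t_2)=(tv,t(1-v))$ and
note that $\alpha\beta=\omega^2u(1-u)$. For a smooth function $\chi$ with compact support in
$(0,1)$, Fourier inversion gives
\begin{equation}\label{eq:fourier}
\E\chi(u-Z_u)-\chi(u)=u(1-u)\iint\kappa(t,v)\,\chi''\bigl((1+t)u-tv\bigr)\,t\,dv\,dt.
\end{equation}

Given $s_1,\dots,s_N$, choose a partition $\pi$ of $[N]$ with probability
$(1+s)^{1-N}\prod_Bs_B^{|B|-1}$, and let $z$ be the ranked sequence of the numbers
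$s_B/(1+s)$. Then $Y_z=(x+s_I)/(1+s)$, where $I$ is the union of the blocks that receive the
first type. Apply \eqref{eq:hurwitz} to $I$ and to its complement. A given set $I$ is seen to
have probability
\[
\frac{x(x+s_I)^{|I|-1}(1-x)(1-x+s-s_I)^{N-|I|-1}}{(1+s)^{N-1}}
=\frac{x(1-x)}{1+s}\,u^{|I|-1}(1-u)^{N-|I|-1},
\]
where $u=(x+s_I)/(1+s)$. Changing the variable from $x$ to $u$ for each $I$, and then
averaging, we obtain
\[
\int_0^1\chi(x)\,\frac{\E K_zf(x)-f(x)}{x(1-x)}\,dx
=\int_0^1f(u)\,\frac{\E\chi(u-Z_u)-\chi(u)}{u(1-u)}\,du.
\]
Insert \eqref{eq:fourier}, substitute $u=qx+av$ and integrate by parts twice in $x$. The
right-hand side becomes $\int_0^1\chi(x)J_\kappa f(x)\,dx/(x(1-x))$. Hence
$J_\kappa f=\E(K_zf-f)$, and $\kappa$ is admissible.

The law of $z$ depends measurably on $(b,\ell)$, so these laws can be mixed. The mass of the
mixed measure $\Xi_0$ is twice the integral of the mixture over the triangle.
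\end{proof}

\section{Reversible processes with jumps}\label{sec:example}

\begin{thm}\label{thm:main}
There is $\nu_0>0$ such that for every $\nu\in(0,\nu_0)$ there is a finite measure
$\Xi^\nu=\delta_0+\Xi_0^\nu$ on $\nabla$ with the following properties.
\begin{itemize}
\item[(i)] $\Xi_0^\nu$ has mass $\nu/(\nu+2)$ and is carried by the nonzero sequences with
finitely many nonzero terms.
\item[(ii)] Its binary rates are $h_j=1+\nu/(j+\nu+2)$, and its edge rates are
\eqref{eq:positive-edge}.
\item[(iii)] For every $\theta>0$, the $(\frac\theta2\Xi^\nu,\theta)$-process is reversible.
\end{itemize}
\end{thm}

Multiplying $\Xi$ and $\theta$ by the same constant only rescales time, so we take $r=1$. In
this section $0<\nu<1/4$ and $c=\nu(\nu+1)$. The numbers $\rho_n$ and $b_n$ are
\emph{defined} by \eqref{eq:candidate} and $\rho_0=b_0=0$, and we put
\[
\mu_n=\frac{c}{(n+\nu+1)(n+\nu+2)}=\rho_{n+2}-2\rho_{n+1}+\rho_n-1.
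\]

\subsection{The symmetric operator}

Define $R_n$ by the recurrence in \eqref{eq:recurrence} and $R_0=1$. Let $\cL_*$ be the linear
operator on polynomials with $\cL_*R_n=-\rho_nR_n$. Define monic polynomials $P_n(x)$ by
$P_{-1}=0$, $P_0=1$ and
\begin{equation}\label{eq:P}
\bigl(x-\tfrac12\bigr)P_n=P_{n+1}+\tfrac14b_n(1-b_{n+1})P_{n-1}.
\end{equation}

\begin{lem}\label{lem:target}
The operator $\cL_*$ is symmetric with respect to a probability measure $\Pi$ on $[0,1]$.
Moreover $\cL_*1=0$, $\cL_*x=\frac12-x$ and $\Gamma_{\cL_*}P_n=x(1-x)(1+\mu_n)P_n$.
\end{lem}

\begin{proof}
By Favard's theorem \citep{Chihara78}, the $R_n$ are orthogonal with respect to a probability
measure $\Pi$. They have positive leading coefficients and $R_n(\pm1)=(\pm1)^n$, so by
interlacing their zeros lie in $-1<y<1$. Thus $\Pi$ is carried by $0\le x\le1$, and $\cL_*$ is
symmetric because it is diagonal in an orthogonal basis. The values of $\cL_*1$ and $\cL_*x$
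follow from $R_1=y$ and $\rho_1=1$.

The numbers \eqref{eq:candidate} satisfy \eqref{eq:slope}, so $\partial_yR_n(1)=\rho_n$ by
induction. By parity, $\cL_*f=(\frac12-x)f'$ at both $x=0$ and $x=1$, for every polynomial
$f$. Hence $\Gamma_{\cL_*}f$ vanishes at these points, and $\Gamma_{\cL_*}=x(1-x)Q$ for an
operator $Q$ on polynomials. By \eqref{eq:Gamma}, $Qx^n=(1+\mu_n)x^n+\cdots$, and $Q$ is
symmetric with respect to $x(1-x)\Pi(dx)$. The orthogonal polynomials of this measure are
therefore eigenfunctions of $Q$ with eigenvalues $1+\mu_n$. They are
$(R_{n+2}-R_n)/(y^2-1)$, and
\[
y(R_{n+2}-R_n)=(1-b_{n+2})(R_{n+3}-R_{n+1})+b_n(R_{n+1}-R_{n-1})
\]
shows that their monic versions satisfy \eqref{eq:P}.
\end{proof}

\subsection{Its function on the triangle}

For $\zeta\in\C\setminus(-\infty,1]$ let
\[
A(\zeta)=\frac1{\mathrm B(\nu+1,\nu+1)}\int_0^1(\zeta-m)^{-\nu}\,m^\nu(1-m)^\nu\,dm.
\]
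The derivative in $m$ of $(m(1-m))^{\nu+1}(\zeta-m)^{-\nu-1}$ has integral $0$ over $[0,1]$,
which gives
\begin{equation}\label{eq:ode}
\zeta(\zeta-1)A''(\zeta)=cA(\zeta).
\end{equation}
The next lemma is proved in Appendix~\ref{app:kernel}. It uses the coordinates
\eqref{eq:coordinates}.

\begin{lem}\label{lem:kernel}
There is a constant $C$ such that, for every sufficiently small $\nu>0$, there is a real
measurable function $\varphi(t,v)$ with the following properties.
\begin{itemize}
\item[(a)] $\varphi(t,\cdot)$ is continuous on $[0,1]$, smooth on $(0,1)$ and invariant under
$v\mapsto1-v$, and $\varphi(t,0)=cq$.
\item[(b)] For $u>1$ and $e>0$,
\[
\int_0^1\varphi\Bigl(\frac e{u-v},v\Bigr)\frac{dv}{u-v}=-\frac{A'(u+e)}{A(u)}.
\]
\item[(c)] The function $\Phi=p\varphi_{vv}/(c^2(2-a^2))$ satisfies
\[
C^{-1}(1+\eps)^{-5/4}\le\Phi\le C(1+\eps)^{-1},\qquad\text{and}\qquad
|\Phi-1|\le C\eps^{3/4}\ \text{ if }\eps\le1.
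\]
\end{itemize}
\end{lem}

By \eqref{eq:tent} and part (c), $|\varphi|\le Cq\log(2/q)$ for a suitable $C$. In particular
$\cI\varphi$ is defined.

\begin{prop}\label{prop:identify}
With $\kappa=\cI\varphi$, we have
$\cL_*f=(\frac12-x)f'+\frac12x(1-x)f''+J_\kappa f$ for every polynomial $f$.
\end{prop}

\begin{proof}
The two operators agree on $1$ and $x$, so it is enough to compare their double commutators.
By Lemma~\ref{lem:target} we must show that
\begin{equation}\label{eq:goal}
\Gamma_{J_\kappa}P_n=x(1-x)\mu_nP_n\qquad(n\ge0).
\end{equation}
Both sides are polynomials, and we identify them by letting $x\to\infty$.

\emph{Step 1: the polynomials $P_n$ at infinity.} For $\alpha\in\nu+\mathbb Z$, the equation
$x(x-1)E''=\alpha(\alpha-1)E$ has on $x>1$ the Frobenius solution
\[
E_\alpha(x)=\sum_{k\ge0}e_{\alpha,k}\bigl(x-\tfrac12\bigr)^{\alpha-2k},\qquad
e_{\alpha,k}=\prod_{j=1}^k\frac{-(\alpha-2j+2)(\alpha-2j+1)}{8j(2\alpha-2j-1)}.
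\]
For $k\ge1$,
\[
\frac{e_{\alpha+1,k}}{e_{\alpha,k}}=\frac{(\alpha+1)(2\alpha-2k-1)}{(\alpha-2k+1)(2\alpha-1)},
\qquad
\frac{e_{\alpha,k}}{e_{\alpha-1,k-1}}=-\frac{\alpha(\alpha-2k+1)}{8k(2\alpha-3)}.
\]
These ratios give the classical contiguous relation
\begin{equation}\label{eq:contiguous}
\bigl(x-\tfrac12\bigr)E_\alpha
=E_{\alpha+1}+\frac{\alpha(\alpha-2)}{4(2\alpha-1)(2\alpha-3)}\,E_{\alpha-1}.
\end{equation}
Let $\alpha=n+\nu+2$ and $W_n=AE_\alpha/(x(x-1))$. This is a Laurent series at infinity with
leading term $x^n$. For $n\ge0$ it has no term in $1/x$, because by \eqref{eq:ode}
\[
(\alpha(\alpha-1)-c)\,W_n=(AE_\alpha'-A'E_\alpha)'
\]
is the derivative of a Laurent series. Hence, for $n\ge0$, the recurrence that the $W_n$
inherit from \eqref{eq:contiguous} also holds for their polynomial parts. The polynomial part
of $W_{-1}$ is $0$, and for $n\ge1$ the coefficient in \eqref{eq:contiguous} is
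$b_n(1-b_{n+1})/4$. So $P_n=W_n+O(1/x)$.

It follows that $P_n/A=E_\alpha''/(\alpha(\alpha-1))+O(x^{\nu-1})$. Integrate twice and
multiply by $A''=cA/(x(x-1))=O(x^{-2-\nu})$. This gives
\begin{equation}\label{eq:H}
H_n(x):=A''(x)\int_1^x(x-u)\frac{P_n(u)}{A(u)}\,du=\mu_nP_n(x)+O(1/x).
\end{equation}

\emph{Step 2: the operator $J_\kappa$ at infinity.} The signed measure
$\kappa\,tq\,dv\,dt$ is finite, since $|t\kappa|\le Cq^{1/2}$. For $j=0,1,2$ define polynomials
\[
T_j(x)=\iint(u-x)^jP_n(u)\,\kappa(t,v)\,tq\,dv\,dt,\qquad u=qx+av.
\]
Since $J_\kappa f=x(1-x)\,\partial_x^2\iint f(u)\,\kappa\,tq\,dv\,dt$, Leibniz's rule gives
$\Gamma_{J_\kappa}P_n=x(1-x)(T_2''+4T_1'+2T_0)=x(1-x)T''$, where
\[
T(x)=T_2(x)+4\int_1^xT_1(x')\,dx'+2\int_1^x(x-x')T_0(x')\,dx'.
\]
Let $x>1$. The region $u\le1$ lies in $\{t\ge x-1\}$, so it contributes $o(x^j)$ to $T_j$ and
$o(x^2)$ to $T$. In the region $u>1$ we use $u$ in place of $t$. Then $t=(x-u)/(u-v)$ and
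$q\,|dt|=du/(u-v)$. This region contributes $\int_1^x(u-x)^jk(u,x-u)P_n(u)\,du$ to $T_j$,
where by Lemma~\ref{lem:kernel}(b)
\[
k(u,e)=\int_0^1\!\int_1^\infty\varphi\Bigl(\frac{se}{u-v},v\Bigr)\frac{ds}{s^2}\frac{dv}{u-v}
=-\frac e{A(u)}\int_e^\infty A'(u+e')\,\frac{de'}{e'^2}.
\]
Hence it contributes $\int_1^x\Omega(u,x-u)P_n(u)\,du$ to $T$, with
\[
\Omega(u,e)=e^2k(u,e)-4\int_0^ee'k(u,e')\,de'+2\int_0^e(e-e')k(u,e')\,de'.
\]
Now $\Omega$ and $\partial_e\Omega$ vanish at $e=0$, and
$\partial_e^2\Omega=e^2\partial_e^2k=eA''(u+e)/A(u)$. By Fubini's theorem and \eqref{eq:H},
\[
T(x)=\int_1^x(x-x')H_n(x')\,dx'+o(x^2)=\mu_n\int_1^x(x-x')P_n(x')\,dx'+o(x^2).
\]
A polynomial that is $o(x^2)$ is affine. Therefore $T''=\mu_nP_n$, which is \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{prop}\label{prop:positive}
For every sufficiently small $\nu>0$, the function $\cI\varphi$ is admissible.
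\end{prop}

\begin{proof}
We subtract from $\varphi$ a function $\varphi^\circ$ with the same singularity at $v=0$ and
$v=1$, chosen so that the difference is still convex. Constants do not depend on $\nu$, $t$
or $v$.

Let $n(b)=b^2-1+(1+b)e^{-b}$. Then $b^2/2\le n(b)\le b^2$ and
$t^3\int_0^\infty n(b)e^{-bt}\,db=2-a^2$. For a number $M\ge1$, to be chosen below, put
$\ell_b=Mb(1+b)$ and
\[
H(w)=\int_1^\infty e^{-sw}(s^{-2}-s^{-5/2})\,ds,\qquad
\varphi^\circ(t,v)=c^2t\int_0^\infty\frac{n(b)}{\ell_b}\,e^{-bt}H(\ell_bt^2p)\,db.
\]
Since $0\le H\le H(0)=1/3$ and $n(b)/\ell_b\le\min(1,b)$,
\begin{equation}\label{eq:circ}
0\le\varphi^\circ\le\tfrac13c^2\min(1,1/t)\le c^2q.
\end{equation}
By the second formula for $\cI$, the function $\cI\varphi^\circ$ is a positive mixture of the
functions in Lemma~\ref{lem:many}. It is therefore admissible.

Let $\Phi^\circ=p\varphi^\circ_{vv}/(c^2(2-a^2))$ and $\Theta(w)=wH''(w)$. Differentiating
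twice and substituting $\beta=bt$ gives
\[
\Phi^\circ=\E\bigl[(1-4p)\,\Theta(M\eps Z)-2p\,H'(M\eps Z)\bigr],\qquad Z=a\beta+q\beta^2.
\]
Here $\beta$ is a random variable with density $t^2n(\beta/t)e^{-\beta}/(2-a^2)$, which lies
between $\beta^2e^{-\beta}/4$ and $\beta^2e^{-\beta}$. As $Z$ lies between $\beta$ and
$\beta^2$, the moments $\E Z^{1/2}$ and $\E Z^{-5/4}$ are bounded, and $\PP(Z\ge1)$ is bounded
away from $0$, uniformly in $t$. From
$1-\Theta(w)=\int_0^\infty e^{-s}\min(1,\sqrt{w/s})\,ds$ and
$0\le-H'(w)\le\int_1^\infty e^{-sw}\,ds/s$ we get
\[
\tfrac12\min(1,\sqrt w)\le1-\Theta(w)\le\sqrt{\pi w},\qquad0\le\Theta(w)\le e^{-w},\qquad
|H'(w)|\le C\min(w^{-1/4},w^{-5/4}).
\]
Since $p\le\eps$, it follows, with $C$ independent of $M$, that
\begin{gather}
0\le\Phi^\circ\le C(M\eps)^{-5/4},\label{eq:far}\\
1-C\sqrt{M\eps}\le\Phi^\circ\le1-C^{-1}\sqrt\eps+C\eps^{3/4}\qquad(\eps\le1).\label{eq:near}
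\end{gather}

By \eqref{eq:near} and Lemma~\ref{lem:kernel}(c), there is $\eps_0>0$, independent of $M$ and
$\nu$, such that $\Phi^\circ\le\Phi$ for $\eps\le\eps_0$. By \eqref{eq:far} and the lower bound
on $\Phi$, we can now fix $M$, independently of $\nu$, so that $\Phi^\circ\le\Phi$ for
$\eps\ge\eps_0$ as well. For this $M$,
\[
0\le\Phi-\Phi^\circ\le C\min(\eps^{1/2},\eps^{-1}).
\]
Thus $\psi=\varphi-\varphi^\circ$ is convex in $v$. For $v\le1/2$ we have
$v/(2q)\le\eps\le v/q$, so
\[
\int_0^{1/2}\psi_{vv}\,dv\le Cc^2\int_0^\infty\min\bigl((v/q)^{1/2},q/v\bigr)\frac{dv}v
=C_0c^2,
\]
where $C_0$ depends neither on $t$ nor on $\nu$. By Lemma~\ref{lem:kernel}(a) and
\eqref{eq:circ}, $(c-c^2)q\le\psi(t,0)\le cq$. For small $\nu$ we have $c-c^2\ge C_0c^2$, and
then $\cI\psi$ is admissible by Lemma~\ref{lem:two}. So is
$\cI\varphi=\cI\psi+\cI\varphi^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
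Let $\Xi_0^\nu$ be the measure given by Proposition~\ref{prop:positive}. By
Proposition~\ref{prop:identify}, the generator of the $(\delta_0+\Xi_0^\nu,2)$-process is
$\cL_*$. It is symmetric by Lemma~\ref{lem:target}, which proves (iii). Its eigenvalues are
given by \eqref{eq:candidate}, so \eqref{eq:dual} and \eqref{eq:consistency} yield the values
of $h_j$, and Section~\ref{sec:edge} yields \eqref{eq:positive-edge}. This proves (ii).
Finally $\Xi_0^\nu(\nabla)=h_0-1=\nu/(\nu+2)$.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main} shows that reversible processes with jumps exist, but it does not list
them all. First, the edge rates \eqref{eq:positive-edge} are positive for every $\nu>0$, while
our proof needs $\nu$ to be small and gives no numerical value for $\nu_0$. Does the theorem
hold for all $\nu>0$? Second, our examples have $\Xi(\{0\})=\theta/2$. Which other values of
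$\Xi(\{0\})/\theta$ occur, and is $0$ among them? Third, the events of Lemma~\ref{lem:many}
have an unbounded number of families. Does Theorem~\ref{thm:rigidity}(a) extend to all
measures carried by $\{z_m=0\}$ for a fixed $m\ge3$?

\appendix
\section{Proof of Lemma~\ref{lem:kernel}}\label{app:kernel}

Here $\nu$ is allowed to be complex, with $|\nu|\le\nu_1$ for a small $\nu_1\le1/4$. Unless
stated otherwise, constants do not depend on $\nu$, $t$ or $v$. Let
$\delta(\zeta)=\min(|\zeta|,|\zeta-1|)$. For a function with boundary values on both sides of
$(0,1)$, put
\[
[F](v)=\frac{F(v-i0)-F(v+i0)}{2\pi i}.
\]

\paragraph{Bounds on $A$}
The function $A$ extends continuously to the closed upper half-plane and to the closed lower
half-plane. On these, $|\log(\zeta\pm i)-\log(\zeta-m)|\le C+\log^+(1/|\zeta-m|)$ for
$m\in[0,1]$. Hence $(\zeta\pm i)^\nu A(\zeta)\to1$ uniformly as $\nu\to0$, and for small
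$\nu_1$
\begin{equation}\label{eq:A}
C^{-1}\le|A(\zeta)|\,(1+|\zeta|)^{\re\nu}\le C.
\end{equation}
Put $G=1/A$, $B=A'/A$ and $V(\zeta)=c/(\zeta(\zeta-1))$. By \eqref{eq:ode},
\[
A''=VA,\qquad B'=V-B^2,\qquad G''=(2B^2-V)G,
\]
and $A$ continues analytically across $(0,1)$ from either side. On $(-\infty,0)$ the two
boundary values of $A$ differ by a constant factor, so every $A^{(k)}/A$ is holomorphic on
$\C\setminus[0,1]$. We have
\begin{equation}\label{eq:B}
|V|\le\frac{C|\nu|}{\delta(1+\delta)},\qquad|B|\le C|\nu|\log(1+1/\delta).
\end{equation}
For $|\zeta|\ge2$ the bound on $B$ follows from the definition of $A$. For $|\zeta|\le2$ it
follows by integrating $A''=VA$ along a vertical segment. Induction with $B'=V-B^2$ then gives
\begin{equation}\label{eq:higher}
|B^{(k-1)}|+|A^{(k)}/A|+|G^{(k)}/G|\le C_k\,\delta^{1-k}(1+\delta)^{-1}\qquad(k\ge2).
\end{equation}
Integrating $B'=V-B^2$ around the circle $|\zeta|=v$ gives, for $v\le1/2$,
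\begin{equation}\label{eq:jumpB}
[B](v)=-c+O\bigl(|\nu|^2v\log^2(1/v)\bigr).
\end{equation}

\paragraph{The function $\varphi$}
Below, $\int_\zeta^\infty$ is taken along the vertical ray that leads away from the real axis.
Define
\begin{equation}\label{eq:F}
F(t,\zeta)=-B(\zeta)-t\int_\zeta^\infty\frac{A''(s+t(s-\zeta))}{A(s)}\,ds,\qquad
\varphi(t,v)=[F(t,\cdot)](v).
\end{equation}
The function $F(t,\cdot)$ continues analytically across $(0,1)$ from either side. So $\varphi$
is smooth in $v$, with $\varphi_{vv}=[F'']$, where primes denote derivatives in $\zeta$. It is
holomorphic in $\nu$, and real for real $\nu$. In each half-plane $A(1-\zeta)/A(\zeta)$ is
constant, so $F(t,1-\zeta)=-F(t,\zeta)$ and $\varphi(t,1-v)=\varphi(t,v)$.

For $t>0$ use $x=s+t(s-\zeta)$ as the variable of integration, so that $s=qx+a\zeta$, and put
\[
\varrho=\frac{A(x)}{A(s)},\qquad U_k(\zeta)=\int_\zeta^\infty A''(x)G^{(k)}(s)\,dx,\qquad
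I_k(\zeta)=\int_\zeta^\infty A(x)G^{(k)}(s)\,dx,
\]
the last for $k\ge2$. Two integrations by parts give $U_0=-(1+q)B+q^2I_2$. Hence
\begin{equation}\label{eq:two-forms}
F=-B-aU_0=-q^2(B+aI_2).
\end{equation}
Moreover $U_k'=-A''G^{(k)}+aU_{k+1}$ and $I_k'=-AG^{(k)}+aI_{k+1}$. With
$B''=V'-2VB+2B^3$, this yields
\begin{align}
F''&=-qV'+(2-a^2)VB-2B^3+a^3\int_\zeta^\infty\varrho\,V(x)\bigl(V(s)-2B(s)^2\bigr)\,dx,
\label{eq:F1}\\
F''&=-q^2\bigl(B''-a(AG'')'-a^2AG'''+a^3I_4\bigr).\label{eq:F2}
\end{align}

\paragraph{Part (a)}
It remains to find the limit at $v=0$ for fixed $t$. We have
\[
[U_0](v)=-\frac1{2\pi i}\int_{v-i\infty}^{v+i\infty}\varrho\,V(x)\,dx.
\]
The integrand is holomorphic on $\{\re x<v\}\setminus[-tv,v]$ and is $O(|x|^{-2})$. We may
therefore replace the line by the positively oriented boundary of the half-disc
$\{|x-v|<2(1+t)v,\ \re x<v\}$. As $v\to0$, $\varrho\to1$ uniformly on this contour, because
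$x$ and $s$ tend to $0$ in the same closed half-plane. The integral of $|V|$ over the contour
stays bounded, and $V$ has residue $-c$ at $0$. So $[U_0](v)\to c$. By \eqref{eq:jumpB} and
\eqref{eq:two-forms}, $\varphi(t,v)\to c-ac=cq$.

\paragraph{Part (b)}
Formula \eqref{eq:F} defines a holomorphic function of $t$ on $\re t>-1$. By \eqref{eq:A} and
\eqref{eq:B}, $|\varphi(t,v)|\le C\log(1/p)$ locally uniformly in such $t$. Both sides of (b)
are thus holomorphic in $e$ on $\re e>1-u$, and it suffices to compare their Taylor
coefficients at $e=0$.

The coefficient of $t^m$ in $F$ is $F_0=-B$ for $m=0$, and
\[
F_m(\zeta)=-\int_\zeta^\infty\frac{(s-\zeta)^{m-1}}{(m-1)!}\,\frac{A^{(m+1)}(s)}{A(s)}\,ds
\qquad(m\ge1).
\]
The integrand is holomorphic off $[0,1]$ and is $O(s^{-2})$, so $F_m$ is holomorphic on
$\C\setminus[0,1]$. By \eqref{eq:B} and \eqref{eq:higher}, $|F_m|\le C_m\log(1+1/\delta)$.
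Cauchy's formula therefore gives $F_m(u)=\int_0^1[F_m](v)\,dv/(u-v)$. Differentiating $m$
times and using $F_m^{(m)}=(-1)^{m+1}A^{(m+1)}/A$, we obtain
\[
\int_0^1\frac{[F_m](v)}{(u-v)^{m+1}}\,dv=-\frac{A^{(m+1)}(u)}{m!\,A(u)}.
\]
These are the coefficients of $e^m$ on the two sides of (b).

\paragraph{Part (c): the leading term}
By symmetry let $v\le1/2$. On the two rays, $x=v\pm i\tau$ and $s=v\pm iq\tau$ with $\tau>0$.
By \eqref{eq:B},
\[
\Bigl|\int_s^xB\Bigr|\le C|\nu|\int_0^\tau\log(1+1/\tau')\,d\tau'\le C|\nu|\log(1+\tau^{3/4}).
\]
Hence $|\varrho-1|\le C|\nu|\tau^{3/4}$ if $\nu_1$ is small. Consequently
\begin{align*}
\int|(\varrho-1)V(x)V(s)|\,d\tau
&\le C|\nu|^3\int_0^\infty\frac{\tau^{-1/4}}{v+q\tau}\,d\tau\le C|\nu|^3\,\frac{\eps^{3/4}}p,\\
\int|\varrho\,V(x)B(s)^2|\,d\tau+|B(v\pm i0)|^3
&\le C|\nu|^3\log^3(1/v)\le C|\nu|^3\,\frac{\eps^{3/4}}p.
\end{align*}
The remaining integral in \eqref{eq:F1} has a rational integrand. Its jump is the sum of the
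residues at $x=1$ and at $s=1$:
\[
\Bigl[\int_\zeta^\infty V(x)V(s)\,dx\Bigr](v)
=\frac{c^2}{a(1-v)}\Bigl(\frac q{1-av}-\frac1{q+av}\Bigr)=-\frac{c^2(1+q)}{q+a^2p}.
\]
The function $V'$ has no jump, and $V(v)=-c/p$. So \eqref{eq:jumpB} and \eqref{eq:F1} give
\begin{equation}\label{eq:leading}
p\varphi_{vv}=c^2\omega+O\bigl(|\nu|^3\eps^{3/4}\bigr),\qquad
\omega=2-a^2-\frac{a^3(1+q)p}{q+a^2p}=2q+\frac{1-q^2}{1+a^2\eps}.
\end{equation}
The first expression for $\omega$ shows that $|\omega-(2-a^2)|\le\eps$, which proves the last
assertion of (c). The second shows that $(1+\eps)\omega\ge1$.

\paragraph{Part (c): uniformity for large $\eps$}
We claim that
\begin{equation}\label{eq:Psi}
\Psi(\nu)=(1+\eps)^{1+\nu}\,p\varphi_{vv}\quad\text{satisfies}\quad|\Psi(\nu)|\le C.
\end{equation}
For $\eps\le1$ this follows from \eqref{eq:leading}. Let $\eps\ge1$ and put $\tau=v\xi/q$. The
quotient of $(1+\tau)/(1+q\tau)$ by $1+v/q$ lies between $\min(1,\xi)/(1+\xi)$ and
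$\max(1,\xi)$. By \eqref{eq:A}, $|\varrho|\le C(1+\eps)^{-\re\nu}(\xi+1/\xi)^{1/4}$. Then
\eqref{eq:higher} gives
\[
|I_4(v\pm i0)|\le C\int_0^\infty\frac{|\varrho|\,d\tau}{(v+q\tau)^3}
\le\frac{C(1+\eps)^{-\re\nu}}{qv^2}.
\]
The other terms in the parentheses of \eqref{eq:F2} are $O(v^{-2})$. Therefore
\[
|p\varphi_{vv}|\le C\,\frac qv\,\bigl(q+(1+\eps)^{-\re\nu}\bigr)\le C(1+\eps)^{-1-\re\nu},
\]
because $q\le q/v\le1/\eps$. This proves \eqref{eq:Psi}.

For fixed $(t,v)$ the function $\Psi$ is holomorphic on $|\nu|<\nu_1$, and by
\eqref{eq:leading} its Taylor series begins with $\nu^2(1+\eps)\omega$. Cauchy's estimates and
\eqref{eq:Psi} give, uniformly in $(t,v)$ and for $|\nu|\le\nu_1/2$,
\[
(1+\eps)\omega\le C,\qquad|\Psi(\nu)-\nu^2(1+\eps)\omega|\le C|\nu|^3.
\]
Since $(1+\eps)\omega\ge1$, we get $\nu^2/2\le\Psi(\nu)\le C\nu^2$ for all sufficiently small
$\nu>0$. As $\nu\le1/4$, $\nu\le c\le2\nu$ and $1\le2-a^2\le2$, the two-sided bound in (c)
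follows.\qed

\end{document}
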